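\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Period-$n$ Spiral Waves and the Shape of Their Defect Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiral waves with period-$n$ local dynamics and $m$ synchronization defect lines are proved to exist on the whole plane for all coprime $m$ and $n$. They are constructed in a medium where an ordinary spiral drives a phase field, and in an explicit excitable reaction-diffusion system. The lines are logarithmic spirals whose pitch is fixed by a ratio of two velocities. When disturbances of the phase travel toward the core, the exact period persists over a window of detuning and the pattern attracts localized phase perturbations of any size. Otherwise it can occur for at most one detuning.
\end{abstract}

\maketitle

Rotating spiral waves organize the dynamics of active media as different as the Belousov-Zhabotinsky reaction \cite{BZ} and heart muscle \cite{card}. In the simplest case each point repeats its motion after one turn of the spiral. If the local orbit closes only after $n$ turns, the pattern cannot rotate rigidly, and the medium is cut by synchronization defect lines across which the oscillation slips by whole loops. Such lines have been seen in chemical experiments \cite{chem} and in cardiac cell cultures \cite{HKL}.

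The theory of these lines rests mainly on simulation and linear analysis. Goryachev, Chat\'e and Kapral described them in oscillatory media and gave a sum rule for their phase jumps \cite{CP}. Goryachev and Kapral \cite{GK} then found numerically a period-3 spiral in a two-variable excitable model. It had two $2\pi$ lines and turned slowly as a whole, and they noted that the sum rule also allows a single $4\pi$ line. For period 2, Zhan and Kapral modelled the shape of the line \cite{ZK}, and Restrepo and Karma obtained one- and three-line patterns from a linear amplitude equation \cite{RK}. Sandstede and Scheel \cite{SS1} and Dodson and Sandstede \cite{DS} related the instability to the spectra of the spiral and of its boundary layer. To our knowledge no spiral with defect lines has been proved to exist on the plane, for any $n$.

Here we give such a proof for every period and for every solution of the sum rule in which the lines carry equal jumps. We also derive the shape of the lines and find when the pattern keeps its exact period under a change of parameters.

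The medium consists of concentrations $U$ and an angular variable $\chi$, which obey
\begin{align}
\partial_tU&={\sf D}\nabla^2U+F(U),\label{U}\\
\partial_t\chi&=\nabla^2\chi+b|\nabla\chi|^2+\nu
+g\,{\rm Im}\big[B(U)^me^{-in\chi}\big].\label{chi}
\end{align}
Equation (\ref{chi}) is Kuramoto's phase equation \cite{Kur} with resonant forcing. Here $g>0$, the integers $m\ge1$ and $n\ge2$ are coprime, and $B$ is a smooth complex function of the state. The kinetics $F$ may be excitable or oscillatory. We require only that (\ref{U}) have a smooth rotating solution $U(r,\theta-\Omega t)$, called the carrier, on which $|B|\le1$ and
\begin{equation}
B=e^{i\Phi}+O(1/r),\quad \Phi=\theta+kr+a\ln r-\Omega t,\label{car}
\end{equation}
with $k,\Omega>0$. This is the usual far field of an Archimedean spiral \cite{SS2}, and a suitable $B$ exists whenever the emitted wave train traces a smooth simple loop in concentration space. An excitable carrier will be given below in closed form. We write $T=2\pi/\Omega$.

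Regard $\chi$ as a real function on the plane and put
\begin{gather*}
\varphi=n\chi+m\Omega t,\quad \beta=b/n,\quad\gamma=ng,\quad K=mk,\\
c=2\beta K,\quad \delta=n\nu+m\Omega+\beta K^2 .
\end{gather*}
Then (\ref{chi}) becomes $\partial_t\varphi={\cal N}[\varphi]$, where
\begin{equation}
{\cal N}=\nabla^2\varphi+\beta|\nabla\varphi|^2+\delta-\beta K^2
+\gamma\,{\rm Im}({\cal B}e^{-i\varphi})\label{N}
\end{equation}
and ${\cal B}=(Be^{i\Omega t})^m$ is $T$-periodic. Let $\Psi=m(\theta+kr+a\ln r)$. The phase mismatch $p=\varphi-\Psi=n\chi-m\Phi$ decreases by $2\pi m$ when $\theta$ increases by $2\pi$. For large $r$,
\begin{equation}
{\cal N}=\nabla^2p+\beta|\nabla p|^2+c\,\partial_rp+h(p)
+O\Big(\frac{1+|\nabla p|}{r}\Big),\label{far}
\end{equation}
with $h(p)=\delta-\gamma\sin p$. Thus $\delta$ is the detuning, and for $b>0$ disturbances of $p$ travel toward the core with speed $c$.

For $|\delta|<\gamma$ the stable locked states are $p=p_0$ modulo $2\pi$, where $p_0=\arcsin(\delta/\gamma)$. Neighboring states are joined by a kink $Q(s-Vt)$,
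\begin{equation}
Q''+\beta Q'^2+VQ'+h(Q)=0,\label{kink}
\end{equation}
with $Q(-\infty)=p_0+2\pi$ and $Q(\infty)=p_0$. Indeed, the substitution $Z=e^{\beta Q}$ (not needed if $\beta=0$) gives $Z''+VZ'+f(Z)=0$, where $f=\beta Zh(\beta^{-1}\ln Z)$ is bistable with nondegenerate stable zeros. Such an equation has a unique speed $V$ and a strictly monotone front, unique up to translation, which converges exponentially together with its derivatives \cite{FM}. Express $-Q'$ as a function $W(p)$ of $p=Q$ and extend it periodically. Then $W^2$ is continuously differentiable and
\begin{equation}
\tfrac12(W^2)'+\beta W^2+h=VW.\label{W}
\end{equation}

Three properties of $V$ will be used. First, $V$ increases strictly with $\delta$. For if $\delta_1<\delta_2$, then $W_2^2-W_1^2$ passes from negative to positive values between a zero of $W_2$ and the next zero of $W_1$. At the first crossing (\ref{W}) gives $(V_2-V_1)W\ge\delta_2-\delta_1$. Second, multiplying (\ref{W}) by $e^{2\beta p}$ and integrating from $p_0$ to $p_0+2\pi$ shows that $V$ has the sign of $\sin p_0+2\beta\cos p_0$. Hence $V$ vanishes only at $\delta_0=-2\beta\gamma/\sqrt{1+4\beta^2}$. Third, for $\beta>0$ we have $|f'|\le L^2$ with $L^2=\gamma(1+2\beta)$, and so $|V|\le2L$. If $V>2L$, the orbit leaving the lower state $Z_-$ in the phase plane could never cross the line $-Z'=L(Z-Z_-)$, and so could not reach the upper state. The case $V<-2L$ is symmetric.

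We can now state the result. Suppose that $b>0$ and
\begin{equation}
|\delta|<\gamma,\qquad \delta+\gamma<\beta K^2,\qquad |V|<c.\label{cond}
\end{equation}
By the last bound, (\ref{cond}) holds on the whole locking interval $|\delta|<\gamma$ as soon as $\gamma(1+2\beta)<\beta^2K^2$. Choose any angles $\theta_1<\dots<\theta_m<\theta_1+2\pi$, set $\theta_{j+m}=\theta_j+2\pi$, and define the logarithmic spirals
\begin{equation}
\Lambda_j:\ \theta=\theta_j+\tau_0\ln r,\quad
\tau_0=\tan\sigma_0,\quad \sin\sigma_0=-\frac Vc,\label{law}
\end{equation}
where $|\sigma_0|<\pi/2$. Then (\ref{chi}) has a smooth solution $\chi_*$ on the whole plane with the following properties.

(i) $\chi_*({\bf r},t+T)=\chi_*({\bf r},t)-2\pi m/n$. The state $(U,\chi_*)$ therefore has minimal period $nT$.

(ii) Between $\Lambda_j$ and $\Lambda_{j+1}$, for large $r$ and uniformly in time,
\begin{equation}
n\chi_*=m\Phi+p_0-2\pi j+O(r^{-1}+e^{-\kappa d}),\label{plateau}
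\end{equation}
where $d$ is the distance to the nearest line and $\kappa>0$. Far out along each line, the cross-section of $p$ approaches a translate of $Q$ (modulo $2\pi$), with bounded shift.

(iii) Add to $\chi_*({\bf r},0)$ any continuous real function that is $O(1/r)$ at infinity, however large it may be elsewhere. The resulting solution obeys (\ref{plateau}) for all $t\ge0$, and its difference from $\chi_*$ tends to zero uniformly on bounded sets.

We shall also prove that inward transport is necessary for this robustness:

(iv) If $b\le0$ and the other parameters are fixed, a solution with properties (i) and (ii), for any pitch $\tau_0$, exists for at most one value of $\nu$.

The lines are thus straight at $\delta=\delta_0$. At any other detuning they wind around the core infinitely often, in opposite senses on the two sides of $\delta_0$. The sine law in (\ref{law}) balances the motion of the kink against the inward drift, as in the theory of conical fronts \cite{HMR}.

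To prove (i)--(iii) we trap the solution between barriers and then use the sliding method \cite{BN}. Comparison arguments were applied to spirals in a bounded annulus by Ogiwara and Nakamura \cite{ON}, and the device of displacing a front and adding a small offset is due to Fife and McLeod \cite{FM}. The substitution $Z=e^{\beta\varphi}$ gives a semilinear heat equation whose reaction term is globally Lipschitz in $Z$. We work with solutions for which $Z$ grows at most exponentially in $r$. For these, global existence, comparison, the strong maximum principle and interior estimates are classical \cite{Fr}. A time-independent function is a supersolution if ${\cal N}\le0$ at all times, and a subsolution if ${\cal N}\ge0$. Minima of supersolutions and maxima of subsolutions are again such barriers.

We begin with barriers far from the core. They depend on a real parameter $\rho$, and the constants $C$, $C_1$, $c_i$, $\kappa$ and those in the $O$-terms of the construction do not depend on $\rho$. Put
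\begin{gather*}
\vartheta=\tau_0\ln r+\rho/r,\quad \tau=\tan\sigma=r\vartheta'=\tau_0-\rho/r,\\
\ell=r\cos\sigma,\quad s_j=\ell\,(\theta-\theta_j-\vartheta),\quad
\varepsilon=\frac{\rho}{|\rho|+r},
\end{gather*}
and define a staircase of kinks with an offset,
\begin{equation}
\begin{split}
p^\rho=p_0+\eta\varepsilon&+\sum_{j\le0}[Q(s_j)-p_0]\\
&+\sum_{j\ge1}[Q(s_j)-p_0-2\pi].
\end{split}\label{stair}
\end{equation}
We use it for $r\ge R=\sqrt{M(1+|\rho|)}$. The small constant $\eta>0$ and the large constant $M$ are fixed below. In this region $\ell\ge\sqrt M/C$. The function $\varphi_{\rm out}=\Psi+p^\rho$ is single-valued, and
\begin{equation}
\varphi_{\rm out}=Kr+m(a+\tau_0)\ln r+m\rho/r+O(1).\label{size}
\end{equation}

At a given point let $j$ be the index for which $|s_j|$ is least. Every other $|s_i|$ exceeds a fixed multiple of $\ell|i-j|$. Therefore
\[
p^\rho=Q(s_j)-2\pi j+\eta\varepsilon+O(e^{-\kappa\ell}),
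\]
and the same holds for the first two derivatives. Since $r\tau'=\tau_0-\tau$, the quantities $\ell'/\ell$ and $(\sin\sigma)'$ are $O(1/r)$, and $(\ell'/\ell)'=O(1/r^2)$. Moreover
\[
r^{-1}\partial_\theta s_j=\cos\sigma,\qquad
\partial_rs_j=-\sin\sigma+s_j\ell'/\ell .
\]
Powers of $s_j$ are absorbed by the exponential decay of $Q'$ and $Q''$. Equations (\ref{far}) and (\ref{kink}) then give, with $Q=Q(s_j)$,
\begin{equation}
\begin{split}
{\cal N}[\varphi_{\rm out}]={}&(V+c\sin\sigma)W(Q)\\
&+h(Q+\eta\varepsilon)-h(Q)+O(r^{-1}+e^{-\kappa\ell}).
\end{split}\label{res}
\end{equation}

The factor $V+c\sin\sigma$ increases with $\tau$ and has a simple zero at $\tau_0$, so
\[
{\rm sgn}(\rho)\,(V+c\sin\sigma)\le-c_1|\varepsilon| .
\]
Near the zeros of $W$ we have $h'<0$, and away from them $W$ is bounded below. Hence, for small $\eta$,
\[
{\rm sgn}(\rho)\,[h(Q+\eta\varepsilon)-h(Q)]\le\eta|\varepsilon|\,(C_1W-c_2).
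\]
Fix $\eta$ so small that also $C_1\eta\le c_1$. Then
\[
{\rm sgn}(\rho)\,{\cal N}[\varphi_{\rm out}]\le-c_2\eta|\varepsilon|+C(r^{-1}+e^{-\kappa\ell}).
\]
For $r\le|\rho|$ we have $|\varepsilon|\ge1/2$, and the right side is negative if $M$ is large. For $r\ge|\rho|$ we have $|\varepsilon|\ge|\rho|/2r$ and $\ell\ge r/C$, and it is negative if $|\rho|$ is large. Thus $\varphi_{\rm out}$ is a supersolution on $r\ge R$ for large positive $\rho$, and a subsolution for large negative $\rho$.

These functions are ordered. Differentiation gives
\[
\partial_\rho s_j=-\cos\sigma\,(1-s_j\sin\sigma/r),
\]
which is nonpositive for $|s_j|\le r$. Since $Q'<0$, the $\rho$-derivative of the sums in (\ref{stair}) is at least $-Ce^{-\kappa r}$. On the other hand, $\partial_\rho\varepsilon=r/(|\rho|+r)^2\ge1/(4r^3)$ for $r\ge R$. We fix $M$ so large that, for all real $\rho$,
\begin{equation}
\partial_\rho p^\rho\ge\frac{\eta r}{2(|\rho|+r)^2}\qquad(r\ge R).\label{mono}
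\end{equation}

Next we continue the barriers through the core, where all that is known about the forcing is $|{\cal B}|\le1$. The idea is to wind the staircase more and more tightly until its steps merge. Upper signs refer to $\rho>0$ and lower signs to $\rho<0$. Let $J_+=K$, and take $J_->0$ large enough that both numbers
\[
e_+=\beta K^2-\delta-\gamma,\qquad e_-=\beta J_-^2+cJ_-+\delta-\gamma
\]
are positive. For $0<\lambda\le1$ put
\[
G_\lambda=(1-\lambda)W^2+\lambda J_\pm^2,\qquad
\frac{2\pi}{q(\lambda)}=\int_0^{2\pi}\frac{dp}{\sqrt{G_\lambda(p)}},
\]
and define $P_\lambda(y)$ by $qP_\lambda'=-\sqrt{G_\lambda(P_\lambda)}$ and $P_\lambda(0)=0$. The function $P_\lambda(y)+y$ is $2\pi$-periodic in $y$ and is $C^2$ in $(y,\lambda)$. It vanishes at $\lambda=1$, where $q=J_\pm$. Since $\int dp/W$ diverges, $q\to0$ as $\lambda\to0$. We fix $\lambda_0\in(0,1)$ with $q(\lambda_0)<m/(4M)$.

Let $\lambda(r)$ be a fixed smooth function of $r/R$ that decreases from $1$ for $r\le R/2$ to $\lambda_0$ for $r\ge R$. Define
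\[
\varphi_{\rm in}=\Psi+P_{\lambda(r)}(m\theta\pm\zeta),\qquad
\zeta'(r)=q(\lambda(r))\pm ma/r .
\]
This function is single-valued. For $r\le R/2$ it equals $(K\mp J_\pm)r$ plus a constant, and (\ref{N}) gives $\pm{\cal N}\le-e_\pm$ directly. The conical minimum at the origin in the lower case is allowed for a subsolution, since no smooth function touches it from above.

For $R/2\le r\le2R$, angular derivatives and derivatives of $\lambda$ contribute only $O(1/R)$, so (\ref{far}) gives
\[
{\cal N}[\varphi_{\rm in}]=\tfrac12G_\lambda'+\beta G_\lambda\mp c\sqrt{G_\lambda}+h+O(1/R).
\]
By concavity, $\sqrt{G_\lambda}\ge(1-\lambda)W+\lambda J_\pm$. Together with (\ref{W}) this yields
\[
\pm{\cal N}[\varphi_{\rm in}]\le-(1-\lambda)(c\mp V)W-\lambda e_\pm+O(1/R).
\]
The right side is negative for large $|\rho|$, because $|V|<c$ and $\lambda\ge\lambda_0$.

The two pieces can now be joined. Between the circles $r=R$ and $r=2R$, the function $\pm(\varphi_{\rm out}-Kr)$ falls by $mR/(2M)+O(1)$, according to (\ref{size}). The function $\pm(\varphi_{\rm in}-Kr)$ falls only by $q(\lambda_0)R+O(1)$. For large $|\rho|$ we can therefore add a multiple of $2\pi$ to $\varphi_{\rm in}$ so that $\pm(\varphi_{\rm in}-\varphi_{\rm out})$ is negative on the first circle and positive on the second. Let $\varphi^\rho$ equal $\varphi_{\rm in}$ for $r\le R$ and $\varphi_{\rm out}$ for $r\ge2R$. In between, let it be their minimum if $\rho>0$ and their maximum if $\rho<0$. This is a barrier on the whole plane. Since $\pm(\varphi_{\rm in}-Kr)$ is a decreasing function of $r$ up to $O(1)$, we also have
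\begin{equation}
\pm(\varphi^\rho-Kr)\ge\frac{mR}{2M}-O(\ln R)\qquad(r\le2R).\label{high}
\end{equation}

Call a continuous function admissible if, for some $\rho_0>0$, it lies between $\Psi+p^{-\rho_0}$ and $\Psi+p^{\rho_0}$ at all large $r$. By (\ref{mono}), any continuous function equal to $\Psi+p^0$ at large $r$ is admissible, and adding a continuous $O(1/r)$ term preserves admissibility. An admissible function is $Kr+O(\ln(2+r))$. For large $\rho$ it therefore lies between $\varphi^{-\rho}$ and $\varphi^\rho$ everywhere: for $r\le2R$ by (\ref{high}), and for $r\ge2R$ by (\ref{mono}). The solution that starts from it stays between these barriers forever.

We call any solution that stays between two such barriers confined. On unit disks a confined solution differs from a constant by a uniformly bounded amount. Interior estimates then bound its gradient, and they allow us to pass to limits along time shifts by multiples of $T$.

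We claim that there is at most one confined solution defined for all real $t$. Let $\varphi$ and $\hat\varphi$ be two of them. Because the carrier rotates rigidly,
\begin{equation}
\hat\varphi_\alpha=\hat\varphi(r,\theta-\alpha,t-\alpha/\Omega)+m\alpha\label{rot}
\end{equation}
is also a solution. Its mismatch $\hat p_\alpha$ has the lines turned by the angle $\alpha$. By (\ref{size}), $\Delta_\alpha=\varphi-\hat\varphi_\alpha\le0$ everywhere for large $\alpha$. Let $\alpha_0\ge0$ be the least number such that this holds for all $\alpha\ge\alpha_0$, and suppose that $\alpha_0>0$.

Take $\alpha\in[\alpha_0/2,\alpha_0]$. At a given point choose $j$ with $\theta_j\le\theta-\tau_0\ln r-\alpha/2<\theta_{j+1}$. The barriers give
\[
p\le p_0-2\pi j+o(1),\qquad \hat p_\alpha\ge p_0-2\pi j-o(1)
\]
as $r\to\infty$, uniformly in $\theta$, $t$ and $\alpha$. So the positive part of $\Delta_\alpha$ tends to zero at infinity. In addition, outside some disk $r\le R_1$, at points where $\Delta_\alpha>0$ both mismatches are close to the same stable zero of $h$. At such points the last term of (\ref{N}) is strictly smaller for $\varphi$ than for $\hat\varphi_\alpha$.

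It follows that if $\Delta_\alpha\le0$ on this disk for all $t$, then $\Delta_\alpha\le0$ everywhere. Otherwise a limit of time shifts would attain a positive maximum outside the disk. There $\partial_t\Delta_\alpha=0$, $\nabla\Delta_\alpha=0$ and $\nabla^2\Delta_\alpha\le0$, which contradicts the equation.

Now consider the supremum of $\Delta_{\alpha_0}$ over the disk and all times. If it is negative, it remains negative for slightly smaller $\alpha$, contrary to the definition of $\alpha_0$. If it is zero, a limit of time shifts gives two ordered solutions that touch. By the strong maximum principle they coincide at all earlier times. This is impossible, since far out, between $\Lambda_j$ and its turned copy, they differ by at least $2\pi-o(1)$. Hence $\alpha_0=0$ and $\varphi\le\hat\varphi$. Exchanging the two solutions proves the claim.

Take any solution with admissible initial data. Its shifts $\varphi({\bf r},t+NT)$ converge along subsequences, as $N\to\infty$, to confined solutions defined for all $t$. By the claim there is a single limit $\varphi_*$, it does not depend on the data, and it is $T$-periodic. This proves (i) and the convergence in (iii). Estimate (\ref{plateau}) holds for every confined solution, because it holds for $p^{\pm\rho}$.

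To find the cross-section, follow any sequence of points receding along $\Lambda_j$, with local coordinates $x$ along the radius and $y$ across it. Along a subsequence, $p+2\pi j$ converges locally in $C^1$ to a solution of
\begin{equation}
\partial_tp=\nabla^2p+\beta|\nabla p|^2+c\,\partial_xp+h(p).\label{lim}
\end{equation}
The limit lies between two translates of $Q(y\cos\sigma_0-x\sin\sigma_0)$. In the coordinate $x+ct$, the function $e^{\beta p}$ solves a homogeneous bistable equation for all real $t$ and is trapped between two translates of its planar front. Such a solution is itself a translate of that front (Theorem 3.1 of \cite{BH}). This completes the proof of (ii).

For (iv), note that the limiting kink in (ii) is a stationary solution of (\ref{lim}). This forces $V+c\sin\sigma_0=0$. If $b=0$, then $V=0$, which fixes $\delta$. If $b<0$, then $c<0$, and $\tau_0$ increases strictly with $\delta$. Suppose that $T$-periodic solutions $\varphi$ and $\hat\varphi$ exist for detunings $\delta<\hat\delta$. By (\ref{plateau}),
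\[
\hat\varphi_\alpha-\varphi=m(\hat\tau_0-\tau_0)\ln r+O(1)\to+\infty
\]
as $r\to\infty$, so this difference attains its minimum over space and time. The minimum varies continuously from $-\infty$ to $+\infty$ with $\alpha$, and we choose $\alpha$ to make it zero. At the minimum point, (\ref{N}) gives
\[
0=\nabla^2(\hat\varphi_\alpha-\varphi)+\hat\delta-\delta>0,
\]
a contradiction.

We now remove both the assumption that a carrier exists and the use of an angular variable. Let $z=(1+r^2)^{-1/2}$ and $a\ge0$, and consider the spiral
\begin{equation}
A=\frac{rz}{1+z}\exp\big[i(\theta+k/z-a\ln z-\Omega t)\big].\label{A}
\end{equation}
It is smooth and satisfies (\ref{car}) with $B=A$. Also $z=(1-|A|^2)/(1+|A|^2)$. Using $z'=-rz^3$ and $|A|'/|A|=z/r$, one finds $\nabla^2A=(-F_1+iF_2)A$, where
\begin{align*}
F_1&=z^2(1+z)+(1-z^2)(k+az)^2,\\
F_2&=z(1+z)\big[k(1+z)+2az^2\big].
\end{align*}
Thus (\ref{A}) solves $\partial_tA=\nabla^2A+F(A)$ with $F=[F_1-i(\Omega+F_2)]A$. This is kinetics of $\lambda$-$\omega$ type \cite{KH} on the disk $|A|\le1$, which the spiral never leaves.

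Since $F_1>0$ on this disk, $F$ can be continued smoothly so that the radial growth rate is positive for $|A|<2$, has a simple zero at $|A|=2$, and is negative beyond. On the circle $|A|=2$ we give the angular velocity exactly two zeros, simple and close together. They are a stable rest state and a saddle, which acts as a threshold. A stimulus beyond the threshold causes a long excursion around the circle. Orbits starting near the origin make many small loops before they return to rest. The kinetics is therefore excitable, with multi-looped relaxation.

Couple $A$ to a complex concentration $w$ and a non-diffusing real variable $\mu$ by
\begin{equation}
\begin{split}
\partial_tw={}&\nabla^2w-(1-H)w+H\big[1-|w|^2\\
&+(1+ib)\mu+i\nu+ig\,{\rm Im}(A^m\bar w^n)\big]w,\\
\partial_t\mu={}&H(1-|w|^2)-(1-H)\mu .
\end{split}\label{rd}
\end{equation}
Here $H(|A|)\in[0,1]$ is a smooth cutoff, equal to $1$ for $|A|\le1$ and to $0$ for $|A|\ge3/2$. The result is an ordinary reaction-diffusion system in five real variables. Every orbit of its kinetics tends to the same rest state, unless $A$ starts at the origin or on the stable manifold of the saddle.

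For the carrier (\ref{A}), ${\cal B}$ does not depend on time. Every time translate of $\varphi_*$ is then a confined solution, so $\varphi_*$ is stationary by uniqueness. Consequently $|\nabla\chi_*|^2$ is independent of time, and substitution shows that
\[
w=e^{i\chi_*},\qquad \mu=|\nabla\chi_*|^2
\]
is an exact bounded solution of (\ref{rd}). Under (\ref{cond}), this excitable medium therefore has spirals of minimal period $nT$ with $m$ defect lines of the form (\ref{law}).

It remains to identify the phase jumps. Choose integers with $mm'+nl=1$ and put $\xi=m'\chi_*+l\Phi$. In the far field $e^{i\xi}$ is a function of the local state, and away from the lines (\ref{plateau}) gives
\[
n\xi=\Phi+m'(p_0-2\pi j)+o(1).
\]
So $n\xi$ is the phase used in \cite{CP,GK}. It changes by $2\pi$ on each loop and by $2\pi n$ over the full orbit. Let ${\cal G}\ge0$ be a bump function supported on an arc of length $2\pi/n$. The signal $[1+{\cal G}(\xi)]B$ then traces one large and $n-1$ small loops, which is the mixed mode ${\bf 1^{n-1}}$. Crossing a line changes $n\xi$ by $-2\pi m'$, so a different loop becomes the large one. Around a large circle the smooth increment and the jumps add up to
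\[
2\pi-2\pi mm'=2\pi nl,
\]
a multiple of the full period, as the sum rule requires.

Conversely, $m$ lines with a common jump $2\pi N$ satisfy the sum rule only if $1+mN\equiv0\pmod n$. This means that $m$ is coprime to $n$ and $N\equiv-m'$. Every such configuration is therefore realized. For $n=3$, the choice $m=2$ gives the two $2\pi$ lines observed in \cite{GK}, and $m=1$ gives the single $4\pi$ line that was only contemplated there. For $n=2$ every odd number of lines occurs.

The scope of these results has definite limits. The coupling in (\ref{U}) and (\ref{chi}) is one-way, and we have not treated the two-variable model of \cite{GK}. Statement (iii) covers perturbations of $\chi$, which move, create or remove defect lines. It does not assert stability of the carrier, or stability in the five-variable system. The unbounded domain also matters. Under (\ref{cond}), the maximum of $\varphi$ in a bounded region with no-flux walls decreases at a rate of at least $e_+$, so such walls destroy the locking.

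Within these limits, the sum rule is sufficient as well as necessary for lines with equal jumps, whether the underlying kinetics is excitable or oscillatory. Topology constrains the jumps, while transport sets the shape of the lines and decides whether they can robustly stand still. Statement (iv) suggests, without proving it, that the slow turning seen in \cite{GK} and in cardiac models \cite{RK} is the typical behavior when the inward mechanism is absent. Where that mechanism is present, (\ref{law}) relates the measurable pitch of a stationary line to the ratio $V/c$, a relation that could be tested in tissue showing alternans.

\begin{thebibliography}{99}
\bibitem{BZ} A. T. Winfree, Science {\bf 175}, 634 (1972).
\bibitem{card} J. M. Davidenko {\it et al.}, Nature {\bf 355}, 349 (1992).
\bibitem{chem} M. Yoneyama, A. Fujii and S. Maeda, J. Am. Chem. Soc. {\bf 117}, 8188 (1995); J.-S. Park and K. J. Lee, Phys. Rev. Lett. {\bf 83}, 5393 (1999).
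\bibitem{HKL} S. M. Hwang, T. Y. Kim and K. J. Lee, Proc. Natl. Acad. Sci. USA {\bf 102}, 10363 (2005).
\bibitem{CP} A. Goryachev, H. Chat\'e and R. Kapral, Phys. Rev. Lett. {\bf 80}, 873 (1998); A. Goryachev, R. Kapral and H. Chat\'e, Int. J. Bifurcation Chaos {\bf 10}, 1537 (2000).
\bibitem{GK} A. Goryachev and R. Kapral, {\it Spiral Waves in Media with Complex Excitable Dynamics}, arXiv:chao-dyn/9901024 (1999).
\bibitem{ZK} M. Zhan and R. Kapral, Phys. Rev. E {\bf 72}, 046221 (2005).
\bibitem{RK} J. G. Restrepo and A. Karma, {\it Line-Defect Patterns of Unstable Spiral Waves in Cardiac Tissue}, arXiv:0806.3489 (2008).
\bibitem{SS1} B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. {\bf 6}, 494 (2007).
\bibitem{DS} S. Dodson and B. Sandstede, {\it Determining the Source of Period-Doubling Instabilities in Spiral Waves}, arXiv:1905.12604 (2019).
\bibitem{Kur} Y. Kuramoto, {\it Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
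\bibitem{SS2} B. Sandstede and A. Scheel, {\it Spiral Waves: Linear and Nonlinear Theory}, Mem. Amer. Math. Soc. (2023), arXiv:2002.10352.
\bibitem{FM} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. {\bf 65}, 335 (1977).
\bibitem{HMR} F. Hamel, R. Monneau and J.-M. Roquejoffre, Discrete Contin. Dyn. Syst. {\bf 13}, 1069 (2005).
\bibitem{BN} H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. {\bf 22}, 1 (1991).
\bibitem{ON} T. Ogiwara and K.-I. Nakamura, Publ. Res. Inst. Math. Sci. {\bf 39}, 767 (2003).
\bibitem{Fr} A. Friedman, {\it Partial Differential Equations of Parabolic Type} (Prentice-Hall, Englewood Cliffs, 1964).
\bibitem{BH} H. Berestycki and F. Hamel, {\it Generalized Travelling Waves for Reaction-Diffusion Equations}, Contemp. Math. {\bf 446}, 101 (2007).
\bibitem{KH} N. Kopell and L. N. Howard, Adv. Appl. Math. {\bf 2}, 417 (1981).
\end{thebibliography}

\end{document}
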